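\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.5in,right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\trans}{^\top}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grank}{grank}
\DeclareMathOperator{\mtrank}{mtrank}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On real 3-tensors with more than one typical rank}
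\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, using only linear algebra and calculus, of Friedland's
theorem that real tensors of size $m\times m\times((m-1)^2+1)$, $m\ge2$, and of
sizes $4\times4\times11$ and $4\times4\times12$, have more than one typical rank.
We then extend the theorem to the sizes $m\times n\times((m-1)(n-1)+1)$ for all
$m,n\ge2$.
\end{abstract}

\section{Introduction}

Almost all complex tensors of size $m\times n\times l$ have the same rank, the
generic rank $\grank(m,n,l)$. For a random real tensor several ranks may occur
with positive probability. These are the typical ranks, and the largest of them
is denoted by $\mtrank(m,n,l)$. Friedland \cite[Theorem 7.4]{Fr} showed that
$\mtrank>\grank$ for the sizes $(m,m,(m-1)^2+1)$, $m\ge2$, and for $(4,4,11)$ and
$(4,4,12)$.

The theorem has two halves: the generic rank is $l$, and some nonempty open set
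of real tensors has rank greater than $l$. In \cite{Fr} the first half is derived
from the degree of determinantal varieties and their generic linear sections. The
second uses the codimension of the variety of skew symmetric matrices of rank two
to find a space of matrices with no element of rank one. Sumi, Miyazaki and Sakata
\cite{SMS1} extended the theorem. They take the first half from \cite{CGG} and
derive the second from the nonsingular bilinear maps of Lam \cite{Lam}. Breiding,
Eggleston and Rosana \cite{BER} gave a geometric treatment based on the General
Position Theorem.

This paper has two aims. The first is a complete proof of Friedland's theorem
which needs none of these tools. For the generic rank we split the Jacobian into
one block per slice. Each block is visibly onto at a point made of standard basis
vectors. The point depends on the block, but this does not matter, because a
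product of nonzero polynomials is nonzero. For the real rank we keep Friedland's
idea of a space with no rank one matrix. We write such a space down with the
Wronskian, and the verification is the quotient rule. The second aim is to remove
the assumption that the slices are square, which to our knowledge had been done
only for some sizes.

The paper is arranged as follows. \S\ref{sec:basic} fixes the notation.
\S\ref{sec:generic} computes the generic rank. \S\ref{sec:typical} completes the
proof of Friedland's theorem. \S\ref{sec:rect}, which is not needed for that
proof, treats the sizes $(m,n,(m-1)(n-1)+1)$ for all $m,n\ge2$.

\section{Basic notions}\label{sec:basic}

Let $\F=\R$ or $\C$. Vectors are written in bold face, and $\e_1,\e_2,\ldots$ are
the standard basis vectors. A tensor $\cT=[t_{ijk}]\in\F^{m\times n\times l}$ has
the \emph{slices} $T_k=[t_{ijk}]_{i,j}\in\F^{m\times n}$, $k=1,\ldots,l$. For
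$\bc\in\F^l$ put $\cT(\bc)=\sum_k c_kT_k$. The tensors of rank at most $r$ over
$\F$ form the image of the map
\[
\f_r:(\F^m\times\F^n\times\F^l)^r\to\F^{m\times n\times l},\qquad
(\x_j,\y_j,\z_j)_{j=1}^r\mapsto\sum_{j=1}^r\x_j\otimes\y_j\otimes\z_j .
\]
A tensor of this form satisfies
\begin{equation}\label{contr}
\cT(\bc)=\sum_{j=1}^r(\z_j\trans\bc)\,\x_j\y_j\trans .
\end{equation}

As in \cite[\S3, \S7]{Fr}, $\grank(m,n,l)$ is the least $r$ for which the Jacobian
$\mathrm{D}\f_r$ is onto at some complex point, and $\mtrank(m,n,l)$ is the least
$r$ for which the real tensors of rank at most $r$ are dense. An integer $r$ is a
\emph{typical rank} if the real tensors of rank $r$ form a set of positive
Lebesgue measure. These sets are measurable, since the image of $\f_r$ is a
countable union of compact sets. Thus a nonempty open set of real tensors of rank
greater than $l$ shows both that $\mtrank(m,n,l)>l$ and that some typical rank
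exceeds $l$.

\section{The generic rank}\label{sec:generic}

The next statement is known, see \cite{CGG}, \cite[Corollary 6.4]{Fr} and
\cite{SSM}. Splitting the Jacobian along one factor is a standard device
\cite{AOP,SSM}. In \cite{SSM} the resulting linear system is solved at one
explicit point that serves all the slices. We avoid that computation.

\begin{prop}\label{generic}
Let $(m-1)(n-1)+1\le l\le mn$. Then $\grank(m,n,l)=l$, and $l$ is a typical rank.
\end{prop}

\begin{proof}
Consider $\mathrm{D}\f_l$ at a real point with $\z_k=\e_k$ for $k=1,\ldots,l$.
Differentiating in $\x_k$, in $\y_k$, and in the $k$-th coordinates of
$\z_1,\ldots,\z_l$, we see that its image contains $X\otimes\e_k$ for each matrix
$X$ in the list
\begin{equation}\label{list}
\e_i\y_k\trans\ \ (i\le m),\qquad \x_k\e_i\trans\ \ (i\le n),\qquad
\x_j\y_j\trans\ \ (j\le l).
\end{equation}
So $\mathrm{D}\f_l$ is onto if this list spans $\R^{m\times n}$ for every $k$.

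Fix $k$. Take $\x_k=\e_1$ and $\y_k=\e_1$, and let the other $l-1\ge(m-1)(n-1)$
matrices $\x_j\y_j\trans$ include all the matrix units outside the first row and
column. Then (\ref{list}) contains every matrix unit. Hence the determinant
$\Delta_k$ of some $mn$ members of the list is a nonzero polynomial in
$\x_1,\y_1,\ldots,\x_l,\y_l$. There is a real point where
$\Delta_1\cdots\Delta_l\ne0$, and at that point $\mathrm{D}\f_l$ is onto. Thus
$\grank(m,n,l)\le l$, and by the implicit function theorem the real image of
$\f_l$ contains a nonempty open set.

By (\ref{contr}), a tensor of rank less than $l$ has linearly dependent slices.
As $l\le mn$, the tensors with dependent slices form a closed set with empty
interior, over $\R$ and over $\C$. Therefore $\mathrm{D}\f_r$ is nowhere onto for
$r<l$, and some nonempty open set of real tensors has rank exactly $l$.
\end{proof}

\section{Typical ranks of real tensors with square slices}\label{sec:typical}

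\begin{theo}[{Friedland \cite[Theorem 7.4]{Fr}}]\label{main}
Suppose that either
\begin{enumerate}
\item $m\ge2$ and $l=(m-1)^2+1$, or
\item $m=4$ and $l\in\{11,12\}$.
\end{enumerate}
Then $\mtrank(m,m,l)>\grank(m,m,l)=l$, and $\R^{m\times m\times l}$ has at least
two typical ranks.
\end{theo}

The proof uses two short propositions. A bilinear map $\phi$ is
\emph{nonsingular} if $\phi(\x,\y)=\0$ only when $\x=\0$ or $\y=\0$. The first
proposition is the reduction used in \cite{Fr}, in the language of
\cite[Theorem 1.1]{SMS1}.

\begin{prop}\label{open}
Let $\phi:\R^m\times\R^n\to\R^s$ be a nonsingular bilinear map, and let
$1\le l\le mn-s$. Then $\R^{m\times n\times l}$ contains a nonempty open set of
tensors of rank greater than $l$.
\end{prop}

\begin{proof}
Let $O$ be the set of all $\cT$ such that $\rank\cT(\bc)\ge2$ for every unit
vector $\bc\in\R^l$. It is open, since the unit sphere is compact and the matrices
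of rank at least two form an open set. The kernel of the linear map
$\R^{m\times n}\to\R^s$ given by $\x\y\trans\mapsto\phi(\x,\y)$ has dimension at
least $l$ and contains no rank one matrix. Any $l$ independent matrices in this
kernel are the slices of a tensor in $O$, so $O\ne\emptyset$. Finally, if
$\cT=\sum_{j=1}^l\x_j\otimes\y_j\otimes\z_j$, choose a unit vector $\bc$
orthogonal to $\z_2,\ldots,\z_l$. Then $\rank\cT(\bc)\le1$ by (\ref{contr}), so
$\cT\notin O$.
\end{proof}

The second proposition is also known; in \cite[Corollary 2.5]{SMS1} it is deduced
from \cite{Lam}. In the proof below the classical Wronskian replaces the generic
space of skew symmetric matrices of \cite{Fr}, and the integral plays the part of
the trace there.

\begin{prop}\label{wronski}
For $m\ge2$ there is a nonsingular bilinear map $\R^m\times\R^m\to\R^{2m-2}$.
\end{prop}

\begin{proof}
Identify $\R^m$ with the real polynomials of degree less than $m$, and put
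\[
\phi(p,q)=\Bigl(pq'-p'q,\ \int_0^1 pq\,dt\Bigr).
\]
The terms of degree $2m-3$ in $pq'-p'q$ cancel. This leaves $2m-3$ coefficients,
so $\phi$ takes values in $\R^{2m-2}$. Suppose that $\phi(p,q)=\0$ and $p\ne0$.
Then $(q/p)'=0$, so $q=cp$ for a real constant $c$. Now $c\int_0^1p^2\,dt=0$ gives
$q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{generic}, $l$ is the generic rank and is a typical rank. It
remains to find a nonempty open set of real tensors of larger rank. In the first
case $l=m^2-(2m-2)$, and we apply Proposition \ref{open} to the map of Proposition
\ref{wronski}. In the second case $l\le16-4$, and we apply it to the
multiplication of quaternions, $\R^4\times\R^4\to\R^4$.
\end{proof}

\section{Typical ranks of real tensors with rectangular slices}\label{sec:rect}

Let $l=(m-1)(n-1)+1$. It is known that $\R^{m\times n\times l}$ has more than one
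typical rank if $m=2\le n$ \cite{tB}, and if the binary expansions of $m-1$ and
$n-1$ have a $1$ in the same place \cite[Theorem 1.3]{SMS1}. When they have no
such common digit there is no nonsingular bilinear map
$\R^m\times\R^n\to\R^{m+n-2}$ \cite[Proposition 2.4]{SMS1}, so Proposition
\ref{open} does not apply. The cases $m=3,4$ and finitely many further sizes are
settled in \cite{SMS2}, by finding a transversal linear section of the rank one
matrices with fewer than $l$ real points. The possible numbers of real points are
studied in \cite{RSW}. We follow the strategy of \cite{SMS2}, but construct a
section with at most one real point.

\begin{theo}\label{rect}
Let $m,n\ge2$ and $l=(m-1)(n-1)+1$. Then $\mtrank(m,n,l)>\grank(m,n,l)=l$, and
$\R^{m\times n\times l}$ has at least two typical ranks.
\end{theo}

For these sizes every typical rank is $l$ or $l+1$, see \cite[Theorem 8.1]{SMS1}
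and \cite[Theorem 1.2]{BER}. Hence the typical ranks are exactly $l$ and $l+1$.
To prove Theorem \ref{rect} we start with a variant of Proposition \ref{open}.

\begin{prop}\label{onepoint}
Let the slices of $\cT\in\R^{m\times n\times l}$, $l\ge2$, be a basis of a space
$L$ such that
\begin{enumerate}
\item[(a)] each rank one matrix in $L$ is a multiple of $\e_1\e_1\trans$;
\item[(b)] $L$ contains no nonzero matrix $\bu\e_1\trans+\e_1\bv\trans$ with
$u_1=v_1=0$.
\end{enumerate}
Then all real tensors near $\cT$ have rank greater than $l$.
\end{prop}

\begin{proof}
Suppose that $\cT_\nu\to\cT$ and $\rank\cT_\nu\le l$. Let $L_\nu$ be the span of
the slices of $\cT_\nu$. There is $\gamma>0$ such that
$\|\cT_\nu(\bc)\|\ge\gamma\|\bc\|$ for all $\bc$ and all large $\nu$. Hence
$\dim L_\nu=l$, and every limit of matrices taken from the spaces $L_\nu$, as
$\nu\to\infty$, lies in $L$. By (\ref{contr}), $L_\nu$ lies in the span of $l$
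matrices of rank at most one, and so equals that span. In particular it contains
two independent rank one matrices $X_\nu,Y_\nu$.

Scale these to norm one and pass to a subsequence along which they converge. By
(a) the limits are nonzero multiples of $\e_1\e_1\trans$. After dividing by the
$(1,1)$ entries we may therefore write
\[
X_\nu=(\e_1+\bu)(\e_1+\bv)\trans,\qquad Y_\nu=(\e_1+\bu')(\e_1+\bv')\trans,
\]
where $\bu,\bv,\bu',\bv'$ depend on $\nu$, have first coordinate $0$, and tend to
$\0$. Then $L_\nu$ contains
\[
X_\nu-Y_\nu=(\bu-\bu')(\e_1+\bv)\trans+(\e_1+\bu')(\bv-\bv')\trans .
\]
Divide by $\|\bu-\bu'\|+\|\bv-\bv'\|>0$. A subsequence converges to a matrix in
$L$ that is excluded by (b).
\end{proof}

Let $P_a$ be the real span of $t^{-a},\ldots,t^{-1},1$, and let $Q_b$ be the real
span of $1,t,\ldots,t^b$. For $d$-tuples $\p,\q$ of real Laurent polynomials put
\[
\langle\p,\q\rangle=\sum_{i=1}^d p_i(-t)\,q_i(t).
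\]
The Laurent polynomial $\langle\p,\p\rangle$ is even. It is nonzero if $\p\ne\0$,
since it equals $\sum_i|p_i(t)|^2$ on the imaginary axis. We call $(\p,\q)$ a
\emph{proportional zero} of a bilinear map $\phi$, with \emph{ratio}
$h\in\R(t)$, if $\p,\q\ne\0$, $\q=h\p$ and $\phi(\p,\q)=\0$.

The next construction runs through the binary digits of $a$ and $b$. It was
suggested by the modified polynomial multiplications of Milgram \cite{Mil} and Lam
\cite{Lam}. Reduction modulo a polynomial without real roots also appears in
\cite{SMS2}.

\begin{prop}\label{halving}
For all $a,b\ge0$ and $d\ge1$ there is a bilinear map
$\phi:P_a^d\times Q_b^d\to\R^{a+b}$ with one of the following properties.
\begin{enumerate}
\item[(i)] $\phi$ has no proportional zero.
\item[(ii)] Every proportional zero of $\phi$ has constant ratio. Moreover, if
$u\in P_a$, $v\in Q_b$ and $\phi(u\e_1,\e_1)+\phi(\e_1,v\e_1)=\0$, then $u$ and
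$v$ are constant.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $a+b$, for all $d$ at once. If $a=b=0$ the zero map satisfies
(ii).

Suppose that $a$ and $b$ are both odd. Let $H=(t^2-2t+2)^{(a+b)/2}$, whose roots
are $1\pm\sqrt{-1}$. Let $\phi(\p,\q)$ consist of the $a+b$ coefficients of the
remainder of $t^a\langle\p,\q\rangle$ modulo $H$. We show that (i) holds. Let
$(\p,\q)$ be a proportional zero. Write $t^a\p=\alpha\w$, where $\alpha\in\R[t]$
and the entries of $\w\in\R[t]^d$ have no common factor. Then $\q=\beta\w$ with
$\beta\in\R(t)$, and $\beta$ is a polynomial because the entries of $\w$ generate
the unit ideal. Clearly $\deg\alpha\le a$ and $\deg\beta\le b$. The polynomial
\[
t^a\langle\p,\q\rangle=-\alpha(-t)\,\beta(t)\,\langle\w,\w\rangle
\]
is nonzero, has degree at most $a+b$, and is divisible by $H$. So it is a constant
multiple of $H$. The factor $\langle\w,\w\rangle$ is even, while all roots of $H$
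have real part $1$, so this factor is constant. Hence $\deg\alpha=a$. As $a$ is
odd, $\alpha$ has a real root. Then $H$ has a real root, a contradiction.

Suppose now that $a+b>0$ and that $a$ or $b$ is even. Put
$a'=\lfloor a/2\rfloor$ and $b'=\lfloor b/2\rfloor$. Let $\varepsilon=1$ if $a$ is
even and $\varepsilon=-1$ otherwise. Separate the even and odd parts:
\[
\p(t)=\p_0(t^2)+t^{\varepsilon}\p_1(t^2),\qquad
\q(t)=\q_0(t^2)+t^{\varepsilon}\q_1(t^2).
\]
By the choice of $\varepsilon$, the map $j\mapsto(j-\varepsilon)/2$ sends the odd
integers of $[-a,0]$ into $[-a',0]$, and those of $[0,b]$ into $[0,b']$. Therefore
\[
\tilde\p=(\p_0,\p_1)\in P_{a'}^{2d},\qquad \tilde\q=(\q_0,\q_1)\in Q_{b'}^{2d}.
\]
Let $\tilde\phi$ be the map given by the induction hypothesis for $a',b',2d$. Let
$\phi(\p,\q)$ consist of the coefficients of the odd powers of $t$ in
$\langle\p,\q\rangle$, followed by $\tilde\phi(\tilde\p,\tilde\q)$. The interval
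$[-a,b]$ contains $(a-a')+(b-b')$ odd integers, so $\phi$ has $a+b$ coordinates.

Let $(\p,\q)$ be a proportional zero of $\phi$ with ratio $h$. Then
$h=\langle\p,\q\rangle/\langle\p,\p\rangle$ is a quotient of even Laurent
polynomials, so $h(t)=\tilde h(t^2)$ with $\tilde h\in\R(t)$. Comparing even and
odd parts in $\q=h\p$ gives $\tilde\q=\tilde h\tilde\p$. Thus
$(\tilde\p,\tilde\q)$ is a proportional zero of $\tilde\phi$ with ratio
$\tilde h$. It follows that (i), and the first assertion of (ii), pass from
$\tilde\phi$ to $\phi$.

Finally, let $\tilde\phi$ satisfy (ii), and let
$\phi(u\e_1,\e_1)+\phi(\e_1,v\e_1)=\0$. Then $u(-t)+v(t)$ has no odd terms. The
odd exponents of $u$ are negative and those of $v$ are positive, so $u=u_0(t^2)$
and $v=v_0(t^2)$. The remaining coordinates of the equation read
$\tilde\phi(u_0\e_1,\e_1)+\tilde\phi(\e_1,v_0\e_1)=\0$. Hence $u_0$ and $v_0$ are
constant, and so are $u$ and $v$.
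\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
By Proposition \ref{generic} it suffices to find a nonempty open set of real
tensors of rank greater than $l$. Let $a=m-1$ and $b=n-1$, so that
$l=mn-(a+b)\ge2$. Identify $\R^m$ with $P_a$ and $\R^n$ with $Q_b$ by the monomial
bases, with $\e_1$ corresponding to $1$. Take $\phi$ from Proposition
\ref{halving} with $d=1$. Then every zero $(p,q)$ of $\phi$ with $p,q\ne0$ is
proportional, with ratio $q/p$.

If (i) holds, $\phi$ is nonsingular and Proposition \ref{open} applies. If (ii)
holds, let $L$ be an $l$-dimensional subspace of the kernel of the linear map
$\x\y\trans\mapsto\phi(\x,\y)$. A rank one matrix in $L$ comes from a pair $(p,q)$
with $q/p$ constant, so that $p,q\in P_a\cap Q_b=\R$. This is condition (a) of
Proposition \ref{onepoint}, and the second assertion of (ii) gives condition (b).
That proposition now supplies the open set.
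\end{proof}

\end{document}
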